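\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\sk}{\mathsf k}
\newcommand{\sD}{\mathsf D}
\newcommand{\bt}{b_{\rm trial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Surface Defects, Bulk Contact Terms and $b$-Extremization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal $b$-anomaly of an $\cN=(0,2)$ surface defect is usually computed by extremizing a trial function of its ultraviolet 't Hooft anomalies. We extend this principle in two ways. First, we show that for boundaries of parity-violating 3d $\cN=2$ theories the extremum is in general not equal to $b$. The difference is a bulk Chern-Simons contact term, which equals $3/\pi$ times the phase of the $S^3$ partition function, modulo $6$. Second, we treat the bulk flavor symmetries, to which the extremization principle does not apply. For defects in $d=3,4,6$, the gradient of the trial function along such a symmetry (corrected by contact terms if $d=3$) is the one-point function of its moment map. In $d=3$ the two results combine with $F$-maximization into statements about a single complex function. We confirm them in pure Chern-Simons theory with any simple gauge group, and by a direct perturbative calculation in Chern-Simons-matter theories. We also give an example in which $b$ is irrational although all R-charges and 't Hooft anomalies are rational.
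\end{abstract}

\tableofcontents

\section{Introduction and setup}

Anomalies are among the few data of a strongly coupled quantum field theory that can be computed exactly. The 't Hooft anomalies are constant along renormalization group (RG) flows and can be read off from a weakly coupled ultraviolet (UV) description. Conformal anomalies belong to the infrared (IR) fixed point and are much harder to find, unless supersymmetry ties them to 't Hooft anomalies. The same is true in the presence of a defect, with the complication that the defect interacts with a gapless bulk, which may have an RG flow and symmetries of its own.

We consider a conformal surface defect on $\Sigma$ in $d$ dimensions, with coordinates $x^a$ along $\Sigma$ and $y^i$ transverse to it. For $d=3$ the defect is a boundary, and interfaces are included by folding. Under $g\to e^{2\omega}g$ the generating functional $\cZ$ has the defect anomaly
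\begin{equation}
\delta_\omega\log\cZ=\frac1{24\pi}\int_\Sigma d^2x\sqrt h\,\omega\,(b\,R_\Sigma+\dots)\,,
\end{equation}
where the omitted terms involve the extrinsic curvature and the bulk Weyl tensor. The coefficient $b$ generalizes the 2d central charge and decreases along defect RG flows \cite{JO}. The defect 't Hooft anomalies of abelian symmetries and of diffeomorphisms are collected in
\begin{equation}
\mathcal I_4=\frac12k_{AB}\,c_1(F^A)c_1(F^B)-\frac{k_g}{24}\,p_1(T)\,.
\end{equation}
A right-moving complex Weyl fermion of charge $q$ has $k=q^2$ and $k_g=1$.

For defects with $\cN=(0,2)$ superconformal symmetry and R-symmetry $U(1)_r$, Wang \cite{Wang} established the following, generalizing $c$-extremization \cite{BB}.
\begin{itemize}
\item[(A)] If the anomalous super-Weyl variation of $\log\cZ$ is supported on $\Sigma$, then $b=3k_{rr}-k_g/2$.
\item[(B)] The mixed anomaly $k_{rI}$ vanishes for every flavor symmetry $q_I$ whose current is localized on $\Sigma$.
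\end{itemize}
Let $r(t)=r_0+t^Iq_I$ be the general R-symmetry preserved by an RG flow, and let $r(t_\star)=r$ be the superconformal one. The resulting $b$-extremization prescription is to form
\begin{equation}
\bt(t)=3k_{r(t)r(t)}-\frac{k_g}2
\end{equation}
from the UV anomalies, extremize it, and identify the extremum with $b$. The method has since been carried over to four-dimensional defects \cite{Wang2}, and defect anomaly polynomials have been used to obtain supersymmetric Casimir energies and R\'enyi entropies \cite{HYZ}. Without supersymmetry, $b$ and $k_g$ have recently been expressed as integrals of the bulk stress-tensor two-point function \cite{DSW}. Evaluating these integrals requires knowing that correlator.

Two questions remain. The first concerns Chern-Simons-matter theories, which were left for future work in \cite{Wang}. In $d=3$ the boundary 't Hooft anomalies shift with the Chern-Simons (CS) contact terms of the bulk \cite{Prochazka,DSW}, and a bulk RG flow can generate contact terms that violate superconformal symmetry \cite{CDFKS1,CDFKS2}. The hypothesis of (A) then fails for the UV anomalies. The second question, in any dimension, is what replaces (B) for a symmetry that acts in the bulk.

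In this paper we answer both questions. Let $\kappa_{AB}$ and $\kappa_g$ be the IR contact terms of the bulk, which are absent for $d=4,6$. We derive
\begin{equation}\label{main1}
b=\bt(t_\star)+\delta\,,\qquad \delta\equiv3\kappa_{rr}-\frac{\kappa_g}2\,.
\end{equation}
For $d=3$ the correction is related to the supersymmetric partition function $Z(t)$ of the bulk theory on the round $S^3$ by
\begin{equation}\label{main2}
\delta=\frac3\pi\arg Z(t_\star)\pmod 6\,.
\end{equation}
Next, let $\mu_I$ be the moment map of $q_I$, the lowest scalar in its bulk current multiplet, with $\la\mu_I\ra=a_I/|y|^{d-2}$. We show that
\begin{equation}\label{main3}
k_{rI}+\kappa_{rI}=-2\pi V_d\,a_I\,,\qquad V_3=1\,,\quad V_4=2\pi\,,\quad V_6=2\pi^2\,.
\end{equation}
This contains (B) as the case of a symmetry with no bulk current. For $d=3$ the three equations are summarized by
\begin{equation}\label{main4}
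\cG(t)\equiv\log Z(t)+\frac{i\pi}3\bt(t)\,,\qquad
\begin{aligned}
{\rm Im}\,\cG(t_\star)&=\frac\pi3\,b\pmod{2\pi}\,,\\
\partial_I\cG(t_\star)&=-4\pi^2i\,a_I\,.
\end{aligned}
\end{equation}

Our assumptions are those of \cite{Wang}. The flow ends at a unitary superconformal defect with a normalizable vacuum and no accidental abelian symmetries. The system can be coupled to background supergravity and vector multiplets, preserving the $\cN=(0,2)$ Poincar\'e supersymmetry and with local anomalies. Equations \eqref{main1} and \eqref{main3} are then exact. The integer left open by \eqref{main2} is the same for all boundary conditions of a given bulk theory. We can fix it when the bulk is continuously connected to weak coupling, but not in general.

The relation between contact terms and the imaginary part of the sphere free energy is due to \cite{CDFKS1,CDFKS2}. To our knowledge its consequence for $b$, and the relation \eqref{main3}, are new. We derive \eqref{main1} and \eqref{main2} in Section~\ref{sec:contact}, and \eqref{main3} and \eqref{main4} in Section~\ref{sec:grad}. Section~\ref{sec:ex} contains checks and applications, and Section~\ref{sec:disc} discusses open problems.

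\section{Boundary anomalies and bulk contact terms}\label{sec:contact}

In this section $d=3$, and the bulk is an $\cN=2$ theory on the half-space $y\ge0$.

\subsection{Anomaly matching with a flowing bulk}

A UV Lagrangian, including CS terms for the background fields, fixes the coupling to those fields at all scales. We regularize fermions in a parity-symmetric way, so that levels may be half-integers. Following the conventions of \cite{Wang}, a term $\frac1{4\pi}K_{AB}A^AdA^B$ contributes $-K_{AB}$ to the boundary anomaly $k_{AB}$. We normalize the gravitational CS level $K_g$ so that it contributes $-K_g$ to $k_g$. A Dirac fermion of charge $q$ and real mass $m$ then induces
\begin{equation}\label{massive}
K=\tfrac12q^2\,{\rm sgn}(m)\,,\qquad K_g=\tfrac12\,{\rm sgn}(m)\,,
\end{equation}
which also fixes our sign convention for real masses.

The remaining UV anomalies were computed in \cite{DGP}. A chiral multiplet $\Phi$ contributes $s_\Phi/2$ times the anomaly of a right-moving fermion with the charges of its own fermion. Here $s_\Phi=+1$ for Neumann and $s_\Phi=-1$ for Dirichlet boundary conditions. A vector multiplet with Dirichlet boundary conditions contributes half the anomaly of a right-moving adjoint fermion of R-charge $1$, and its gauge group $G$ becomes a boundary flavor symmetry. For such boundaries, with mixing only among abelian symmetries,
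\begin{equation}\label{btrial}
\bt=\frac54\dim G-3K(r(t))+\frac{K_g}2+\frac12\sum_\Phi s_\Phi\Big[3(r_\Phi(t)-1)^2-\frac12\Big]\,,
\end{equation}
where $K(\cdot)$ is the quadratic form of all UV levels, dynamical and background.

Now follow the flow to the IR. In a 3d CFT, the two-point functions of conserved currents and of the stress tensor are parity-even at separated points. Their parity-odd parts are contact terms. The coefficients $\kappa_{AB}$ and $\kappa_g$ of these terms, which we normalize like $K_{AB}$ and $K_g$, are determined by the flow and need not be quantized \cite{CDFKS2}. At long distances we therefore have
\begin{equation}\label{split}
\log\cZ=\log\hat\cZ+iS_{\rm CS}[\kappa]+\text{local terms}\,.
\end{equation}
Here $\hat\cZ$ is the generating functional of the fixed point in the scheme without parity-odd contact terms. The local terms are either gauge invariant or supported on $\Sigma$, so they do not change the anomaly polynomial. Invariance under large gauge transformations will play no role.

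The UV anomalies are those of $\cZ$. Writing $\hat k$ for the anomalies of $\hat\cZ$ and taking the gauge variation of \eqref{split}, we obtain
\begin{equation}\label{hat}
\hat k_{AB}=k_{AB}+\kappa_{AB}\,,\qquad \hat k_g=k_g+\kappa_g\,.
\end{equation}
The CS terms do not contribute to $b$. The gauge CS terms are independent of the metric, and the gravitational one is parity-odd.

\subsection{Conformal $b$-anomaly from UV data}

With $\cN=2$ supersymmetry, the contact terms are organized into four supersymmetric CS terms \cite{CDFKS1,CDFKS2}. Two of them are superconformal. These are the flavor-flavor term and the gravitational term, whose completion includes an R-symmetry CS term with $3\kappa_{rr}=\kappa_g/2$. The other two are not superconformal. These are the flavor-R term, and the ``Z-Z'' term, which shifts $\kappa_{rr}$ at fixed $\kappa_g$. The quantity $\delta$ in \eqref{main1} is proportional to the coefficient of the Z-Z term.

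It follows that the super-Weyl variation of $\log\cZ$ has support in the bulk unless $\delta$ and $\kappa_{rI}$ vanish. The functional to which (A) applies is $\hat\cZ$, from which all four terms have been removed.

One point needs attention before we use (A). It is derived in \cite{Wang} for $k_g=0$, from the supersymmetric completion of the anomaly \cite{Gomis}, and is extended to half-integer $k_g$ by adding free fields. The extension to other values relies on a boundary completion of the gravitational CS term that is not constructed there. Since $\hat k_g$ is generally not a half-integer, we need this case, and it can be handled as follows.

The derivation for $k_g=0$ uses only the fact that the anomalous variation is local and obeys the Wess-Zumino consistency conditions. These conditions are linear. We may therefore apply the derivation to
\begin{equation}
\log\hat\cZ+x\log\cZ_{\rm Fermi}
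\end{equation}
for any real $x$, where $\cZ_{\rm Fermi}$ belongs to a decoupled 2d Fermi multiplet with a neutral fermion. This multiplet has $(b,k_{rr},k_g)=(\frac12,0,-1)$. Choosing $x=\hat k_g$ cancels the gravitational anomaly and gives
\begin{equation}
b+\frac{\hat k_g}2=3\hat k_{rr}\,.
\end{equation}
Substituting \eqref{hat} yields \eqref{main1}.

The correction $\delta$ does not depend on the boundary condition. Differences of $b$ between boundaries of the same theory are thus given correctly by $\bt$ alone. If the bulk flow preserves parity then $\delta=0$.

\subsection{Contact terms from the sphere partition function}

For a gauge theory, localization on the unit sphere gives \cite{KWY,Jafferis,HHL}
\begin{equation}\label{Z}
Z(t)=\frac1{|W|}\int d\sigma\;e^{i\pi\left[K(\xi)-K_g/6\right]}\prod_{\alpha>0}\big(2\sinh\pi\alpha(\sigma)\big)^2\prod_\Phi e^{\ell(1-\xi_\Phi)}\,,\qquad \xi=r(t)-i\sigma\,.
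\end{equation}
Here $\sigma$ runs over the real Cartan subalgebra with a positive measure, $W$ is the Weyl group, and $\xi_\Phi$ is the charge of $\Phi$ under the complexified R-symmetry $\xi$. A dynamical CS term of level $\sk$ thus contributes $e^{-i\pi\sk(\sigma,\sigma)}$. The function $\ell$ obeys $\ell(0)=0$ and $\ell'(z)=-\pi z\cot\pi z$. The opposite choice of supersymmetric background gives the complex conjugate of \eqref{Z}, and our formulas refer to the choice written here.

The value of the four CS terms on the sphere is linear in their coefficients. We can fix its normalization with a chiral multiplet of R-charge $r_\Phi(t)$ and real mass $m\to+\infty$, for which
\begin{equation}
\ell(1-r_\Phi+im)\;\longrightarrow\; i\pi\Big[\frac12(r_\Phi-1-im)^2-\frac1{12}\Big]\,.
\end{equation}
The terms containing $m$ are CS terms for the vector multiplet that supplies the mass. By \eqref{massive}, the rest equals $i\pi[K(r(t))-K_g/6]$ for the induced levels. As the charges of $\Phi$ vary, these levels span all four terms. This confirms the classical factor in \eqref{Z}. It also shows that \eqref{split} becomes, on the sphere,
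\begin{equation}\label{Zsplit}
Z(t)=\hat Z(t)\,\exp\Big[i\pi\Big(\kappa_{r(t)r(t)}-\frac{\kappa_g}6\Big)\Big]\,.
\end{equation}

We use two facts about the superconformal scheme \cite{CDFKS1}. First, $\hat Z(t_\star)$ is the partition function of a unitary CFT on the round sphere, so it is real and positive by reflection positivity. Second, $\partial_I\hat Z(t_\star)=0$, because one-point functions on the sphere vanish. Hence
\begin{equation}\label{phase}
\arg Z(t_\star)=\frac\pi3\,\delta\pmod{2\pi}\,,\qquad \partial_I\log Z(t_\star)=2\pi i\,\kappa_{rI}\,.
\end{equation}
The first equation is \eqref{main2}. The second has no branch ambiguity.

The branch in the first equation can be fixed at weak coupling. Set the background levels to zero and send the dynamical levels $\sk_i$ to infinity at fixed matter content. The matter becomes free and contributes no contact terms. For $\sk_i>0$, each gaugino has negative mass and gives $\kappa_{rr}=\kappa_g=-\frac12$. Each gauge boson gives $\kappa_g=-1$ through the framing anomaly \cite{Witten}. Therefore
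\begin{equation}\label{weak}
\delta\;\longrightarrow\;-\frac34\sum_i{\rm sgn}(\sk_i)\dim G_i\,.
\end{equation}
This agrees with the phase of the Gaussian limit of \eqref{Z}, which checks the absence of any further phase in the measure. For sufficiently large levels, \eqref{main2} and \eqref{weak} determine $\delta$ exactly. For abelian theories the local correlators are defined at real values of the levels. We can then follow the branch to strong coupling, provided the fixed point varies continuously.

\section{Bulk symmetries and $b$-extremization}\label{sec:grad}

We now let $d=3,4$ or $6$. For $d=4,6$ there are no CS contact terms, and hatted quantities equal unhatted ones.

\subsection{Mixed anomalies from one-point functions}

Let $q_I$ be a bulk flavor symmetry preserved by the defect. By (B), adding a defect-localized symmetry to $q_I$ changes neither side of \eqref{main3}. We couple $q_I$ to a background vector multiplet with field strength $F$, gaugino $\lambda$ and auxiliary field $D$. For $d=6$, $D$ is the component of the auxiliary triplet that is neutral under $U(1)_r$.

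The Euclidean action contains $\int D\mu_I$. This normalizes the moment map, so that $\mu_I=q|\phi|^2$ for a canonically normalized chiral scalar of charge $q$. Since $\mu_I$ has dimension $d-2$,
\begin{equation}
\la\mu_I\ra=\frac{a_I}{|y|^{d-2}}\,.
\end{equation}
If transverse rotations are broken, $a_I$ denotes the angular average.

At each $y$ the background contains a 2d $\cN=(0,2)$ vector multiplet. Its left-moving gauginos transform as
\begin{equation}\label{Qlambda}
Q\lambda_-=\sD+F_{12}\,,\qquad \bar Q\bar\lambda_-=\sD-F_{12}\,,\qquad \bar Q\lambda_-=Q\bar\lambda_-=0\,.
\end{equation}
For $d=3$ we have $\sD=D+\partial_y\sigma$, where $\sigma$ is the vector multiplet scalar. For $d=4,6$, $\sD$ is $D$ plus transverse components of $F$. The relative normalization in \eqref{Qlambda} is the one in the Bogomolny identity
\[
|\nabla_a\phi|^2+\sD\, q|\phi|^2=|(\nabla_1\pm i\nabla_2)\phi|^2+(\sD\pm F_{12})\,q|\phi|^2+\text{total derivative}\,.
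\]

The Weyl parameter $\omega$ and the $U(1)_r$ parameter $\alpha$ combine into $\Omega=\omega+i\alpha$, under which a chiral scalar primary of R-charge $r$ is multiplied by $e^{-r\Omega}$. Together with the parameter $\eta$ of the special supersymmetry, $\Omega$ forms a chiral multiplet \cite{Gomis,Wang},
\begin{equation}
Q\Omega=\eta\,,\qquad Q\eta=0\,,\qquad Q\bar\Omega=0\,,\qquad Q\bar\eta\propto\partial_{\bar z}\bar\Omega\,.
\end{equation}
We take these parameters to be independent of $y$ near $\Sigma$. We also use the Bardeen counterterm to place the mixed anomaly entirely in the R-symmetry variation.

On a flat background, the part of the anomaly that is linear in the vector multiplet has the form
\begin{equation}\label{ansatz}
\delta\log\hat\cZ=\int_\Sigma d^2x\,\big(\Omega X+\eta\chi+\bar\Omega\bar X+\bar\eta\bar\chi\big)\,,
\end{equation}
with $X,\chi,\bar X,\bar\chi$ local and gauge invariant. There is no bulk term for $d=4,6$, because the bulk anomalies are at least quadratic in the backgrounds. There is none for $d=3$, because $\hat\cZ$ contains no flavor-R CS term.

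Wess-Zumino consistency requires \eqref{ansatz} to be invariant under $Q$ and $\bar Q$. The terms proportional to $\eta$ in its $Q$-variation cancel only if $X=Q\chi$. In the same way $\bar X=\bar Q\bar\chi$. Now $\chi$ is gauge invariant, left-moving and of dimension $3/2$, so it is a gaugino. The only gaugino whose $Q$-variation contains $D$ or $F_{12}$ is $\lambda_-$. Let $c$ be its coefficient in $\chi$, and let $\bar c$ be the coefficient of $\bar\lambda_-$ in $\bar\chi$. Keeping only $D$ and $F_{12}$, we find\footnote{The commutator of the two kinds of supersymmetry also contains a Lorentz rotation. A mixed flavor-Lorentz anomaly, if present, would only change the coefficient of $\omega F_{12}$, which we do not use.}
\begin{equation}\label{anom}
\delta\log\hat\cZ\supset\int_\Sigma d^2x\,\Big[(c+\bar c)\,(\omega D+i\alpha F_{12})+(c-\bar c)\,(\omega F_{12}+i\alpha D)\Big]\,.
\end{equation}

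The terms containing $D$ can be computed directly. To linear order,
\begin{equation}
\log\hat\cZ\supset-a_I\int d^2x\int_{|y|>\epsilon}\frac{d^{d-2}y}{|y|^{d-2}}\,D(x,y)\,,
\end{equation}
up to a local counterterm $\int_\Sigma D$. The integral diverges logarithmically, which produces a scale anomaly of the type studied in \cite{HS}. A constant Weyl transformation is equivalent to $\epsilon\to e^{-\omega}\epsilon$. It changes $\log\hat\cZ$ by $-\omega V_d\,a_I\int_\Sigma D$, where $V_d$ is the volume of the unit transverse sphere (a single point for a boundary). A constant R-rotation leaves the expression unchanged. Comparison with \eqref{anom} gives
\begin{equation}
c=\bar c=-\tfrac12V_d\,a_I\,.
\end{equation}

The R-symmetry variation in \eqref{anom} is then $-iV_d\,a_I\int_\Sigma\alpha F$. By descent from $\mathcal I_4$ it must equal $\pm\frac i{2\pi}\hat k_{rI}\int_\Sigma\alpha F$, where the sign depends only on 2d orientation conventions. We fix the sign with a free 3d chiral multiplet of charge $1$ and Neumann boundary conditions. The method of images gives $a=\frac1{8\pi}$, and the fermion of R-charge $-\frac12$ gives $\hat k_{rI}=-\frac14$. This example also confirms the magnitude. We conclude that
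\begin{equation}
\hat k_{rI}=-2\pi V_d\,a_I\,,
\end{equation}
which is \eqref{main3}.

For $d=4,6$ the result reads $\partial_I\bt(t_\star)=-12\pi V_d\,a_I$. The trial function is thus stationary along a bulk symmetry if and only if the corresponding moment map has no expectation value. A related link, between mixed boundary anomalies and the lowest weights of modules over quantized chiral rings, is known for $\cN=(2,2)$ boundaries of 3d $\cN=4$ theories \cite{BCZ}.

\subsection{Combining $F$-maximization and $b$-extremization}

Return to $d=3$ and consider the function $\cG$ in \eqref{main4}. A change of the background levels shifts $\log Z$ by $i\pi(\Delta K-\Delta K_g/6)$ and shifts $\bt$ by $-3\Delta K+\Delta K_g/2$. These cancel in $\cG$, which is therefore independent of the UV scheme, although its two terms are not.

The value of ${\rm Im}\,\cG(t_\star)$ follows from \eqref{main1} and \eqref{phase}. For the gradient we use $\partial_I\bt(t_\star)=6k_{rI}$, together with \eqref{phase} and \eqref{main3}, to get
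\begin{equation}
\partial_I\cG(t_\star)=2\pi i\,(\kappa_{rI}+k_{rI})=-4\pi^2i\,a_I\,.
\end{equation}
This completes the derivation of \eqref{main4}.

The real part of this equation is the stationarity condition of $F$-maximization \cite{Jafferis,CDFKS1}, which fixes the action of $r$ in the bulk. Along boundary symmetries $Z$ is constant and $a_I=0$, so the imaginary part reduces to (B) and fixes the remaining mixing. Along bulk symmetries the imaginary part computes the one-point functions.

\section{Examples of boundaries and their anomalies}\label{sec:ex}

The boundaries treated in \cite{Wang} all have $\delta=0$. The free chiral multiplet and the $\cN=2$ Ising model preserve parity. For SQED, the background levels were chosen there to match the free mirror theory. No such choice can be made by inspection when a free dual is unavailable. In the examples below we set all background levels to zero and give the vector multiplets Dirichlet boundary conditions, unless stated otherwise.

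\subsection{Pure Chern-Simons theory}

Take a simple group $G$ with dual Coxeter number $h$ and level $\sk>h$. The IR boundary supports the left-moving $G_{\sk-h}$ WZW model \cite{DGP}. Its central charge is $c=(\sk-h)\dim G/\sk$, so $b=c/2$. On the other hand, \eqref{btrial} gives $\bt=\frac54\dim G$ for every $\sk$. The uncorrected prescription therefore fails.

To evaluate \eqref{Z}, we expand both factors of $\prod_{\alpha>0}2\sinh\pi\alpha(\sigma)$ with the Weyl denominator formula and do the Gaussian integrals. With $\rho$ the Weyl vector and long roots of squared length $2$, we find up to a positive factor
\begin{equation}
Z=(i\sk)^{-\frac12{\rm rk}\,G}\,e^{-2\pi i(\rho,\rho)/\sk}\prod_{\alpha>0}\Big(-2i\sin\frac{\pi(\alpha,\rho)}{\sk}\Big)\,.
\end{equation}
All the sines are positive, and $(\rho,\rho)=h\dim G/12$. On the branch selected by \eqref{weak},
\begin{equation}
\delta=-\Big(\frac34+\frac h{2\sk}\Big)\dim G\,,\qquad \bt+\delta=\frac{\sk-h}{2\sk}\dim G=\frac c2\,,
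\end{equation}
in agreement with the WZW model.

\subsection{Chern-Simons-matter theories at large level}\label{sec:large}

For a test with a gapless bulk, consider $U(1)_\sk$ with $\sk\gg1$, coupled to chiral multiplets $\Phi_j$ of charges $q_j$ and with no superpotential. Their boundary conditions $s_j=\pm1$ are arbitrary. Define
\begin{equation}
S=\sum_js_jq_j\,,\qquad P=\sum_jq_j^2\,.
\end{equation}
Mixing with the topological symmetry can be absorbed into the R-charges $r_j$ by shifting the contour in \eqref{Z}. The parameters are then the $r_j$ and the mixing $x$ with the boundary $U(1)$, and
\begin{equation}
\bt=\frac54-3\sk x^2+\frac12\sum_js_j\Big[3(r_j-1+q_jx)^2-\frac12\Big]\,.
\end{equation}
The bulk R-charges are $r_j=\frac12+O(\sk^{-2})$ \cite{GY,Jafferis}. Extremizing in $x$ gives $x_\star=-S/(4\sk)+O(\sk^{-2})$.

We expand \eqref{Z} about the Gaussian, using $\la\sigma^2\ra=-i/(2\pi\sk)$ and
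\[
\ell'(\tfrac12)=0\,,\qquad \ell''(\tfrac12)=\frac{\pi^2}2\,,\qquad \ell'''(\tfrac12)=2\pi^2\,.
\]
To first order in $1/\sk$ and in $r_j-\frac12$ this gives
\begin{equation}
\arg Z=-\frac\pi4+\frac{\pi P}{8\sk}-\frac\pi{2\sk}\sum_jq_j^2\Big(r_j-\frac12\Big)\,.
\end{equation}
Let $a_j$ be the one-point coefficient of $|\phi_j|^2$. Then \eqref{main4} predicts
\begin{align}
b&=\frac12+\frac18\sum_js_j+\frac{3(S^2+2P)}{16\sk}+O(\sk^{-2})\,,\label{bpert}\\
a_j&=\frac{s_j}{8\pi}+\frac{s_jq_jS+2q_j^2}{16\pi\sk}+O(\sk^{-2})\,.\label{apert}
\end{align}
The term $2P$ in \eqref{bpert} and the term $2q_j^2$ in \eqref{apert} come entirely from the phase of $Z$.

In Appendix~\ref{app:H3} we compute $b$ and $a_j$ by ordinary perturbation theory on hyperbolic space, using neither localization nor anomaly matching. Both expressions are reproduced, for all charges and boundary conditions.

\subsection{$\cN=3$ theories and irrational $b$}

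Next take $U(1)_\sk$ with $\sk>0$, $N_f$ flavors $(Q,\tilde Q)$ and the $\cN=3$ superpotential $W\propto(\tilde QQ)^2$. We impose Dirichlet conditions on all multiplets. The chirals have R-charge $\frac12$, and charge conjugation forbids mixing with the topological and boundary $U(1)$ symmetries. Hence
\begin{equation}\label{N3}
b=\frac{5-N_f}4+\frac3\pi\arg Z\pmod6\,,\qquad Z=\int d\sigma\,\frac{e^{-i\pi\sk\sigma^2}}{(2\cosh\pi\sigma)^{N_f}}\,.
\end{equation}
In Appendix~\ref{app:int} we show that $Z$ never vanishes for real $\sk>0$ and that its principal argument lies in $(-\frac\pi4,0)$. If the fixed point is continuous in $\sk$, then \eqref{N3} holds exactly with this argument.

For $N_f=2$ and $\sk=1$ the integral is $Z=e^{-i\pi/4}(\pi+2i)/(8\pi)$, which gives
\begin{equation}
b=\frac3\pi\arctan\frac2\pi\pmod6\,.
\end{equation}
This number is irrational on every branch, because the tangent of a rational multiple of $\pi$ is algebraic and $2/\pi$ is not. All R-charges and UV anomalies in this example are rational. No rational function of them with rational coefficients can therefore give $b$.

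\subsection{ABJ theory and the XYZ model}

Consider the $U(N+M)_\sk\times U(N)_{-\sk}$ ABJ theory \cite{ABJ} with $\sk\ge M\geq0$. Its sphere partition function is $e^{-i\pi M(M^2-1)/(6\sk)}$ times a positive number and a phase that does not depend on $\sk$ \cite{AHS,Honda,HO}. We fix that phase with \eqref{weak}. Every $\cN=(0,2)$ superconformal boundary of this theory, with any choice of UV boundary conditions, then has
\begin{equation}
b=\bt(t_\star)-\frac34M(M+2N)-\frac{M(M^2-1)}{2\sk}\pmod6\,.
\end{equation}
The equality is exact for sufficiently large $\sk$ at fixed ranks.

Equation \eqref{main3} also gives new information when the bulk preserves parity. Take the model with $W=XYZ$, in which all R-charges are $\frac23$, with Neumann conditions on $X$ and Dirichlet conditions on $Y$ and $Z$. For the symmetry with charges $(1,-1,0)$ we have $\kappa_{rI}=0$ and $k_{rI}=-\frac13$. At the strongly coupled fixed point its moment map therefore obeys
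\begin{equation}
\big\la|X|^2-|Y|^2\big\ra=\frac1{6\pi y}\,.
\end{equation}

\section{Discussion}\label{sec:disc}

We have extended $b$-extremization to include the contact terms and the flavor symmetries of the bulk. For 3d $\cN=2$ gauge theories, the boundary anomalies and the $S^3$ partition function together determine $b$ modulo $6$, and they determine the one-point functions of all moment maps exactly. The fixed-point relation of \cite{Wang} remains valid. What fails in a parity-violating theory is the identification of the anomalies in that relation with the UV ones. We close with two open problems.

\subsubsection*{The integer part}
Equation \eqref{main2} resembles the Gauss sum that gives the chiral central charge of a topological theory up to an integer ambiguity. Here the ambiguity is a single integer for each bulk theory, so one boundary with known $b$ is enough to remove it. We do not know a general rule for non-abelian theories at small level. A natural guess is to continue $\arg Z$ in the level from $\sk=\infty$. This works for pure CS theory, but we have no derivation of it in general.

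\subsubsection*{Monodromy defects}
In $d=4$, equation \eqref{main3} expresses the moment map one-point function through an anomaly. For monodromy defects this anomaly should depend on the monodromy through inflow from the cubic anomalies of the bulk. It would be interesting to make this precise and to compare with the holographic results of \cite{Arav}.

\appendix

\section{Perturbation theory on hyperbolic space}\label{app:H3}

We map the half-space to the unit hyperbolic space $H^3$, as in \cite{GK}. The regularized volume is $-2\pi\log(L/\epsilon)$, and the anomaly gives $\log\cZ=\frac b3\log(L/\epsilon)$. In terms of the free energy density $f$ we therefore have
\begin{equation}
b=6\pi f\,,\qquad a_j=\la|\phi_j|^2\ra_{H^3}\,.
\end{equation}
At $\sk=\infty$, the chiral edge mode of the gauge field contributes $\frac12$ to $b$. Each free chiral multiplet contributes $s_j/8$ \cite{JO,Wang}.

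With the sign convention \eqref{massive}, the Euclidean Lagrangian contains
\[
-\frac\sk{2\pi}\sigma D+\sum_jq_j\big(D|\phi_j|^2+\sigma\bar\psi_j\psi_j\big)\,.
\]
Eliminating $D$, $\sigma$ and the gaugino gives the standard interaction \cite{LLW,GY}
\begin{equation}\label{L4}
\mathcal L_4=\frac{2\pi}\sk\sum_{j,l}q_jq_l\Big[|\phi_j|^2\,\bar\psi_l\psi_l+2(\bar\psi_j\phi_j)(\bar\phi_l\psi_l)\Big]\,.
\end{equation}
The sextic potential is of order $\sk^{-2}$. The marginal boundary quartic coupling does not contribute at first order, since it has no one-point function and no two-point function with $|\phi_j|^2$.

The method of images gives the free expectation values
\begin{equation}
\la|\phi_j|^2\ra=\la\bar\psi_j\psi_j\ra=\frac{s_j}{8\pi}\,.
\end{equation}
Their relative sign is the one required for the sources to appear in the combination $D+\partial_y\sigma$. Thus \eqref{L4} contributes
\begin{equation}\label{db}
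\Delta b=6\pi\cdot\frac{2\pi}\sk\cdot\frac{S^2+2P}{(8\pi)^2}=\frac{3(S^2+2P)}{16\sk}\,.
\end{equation}

It remains to consider the exchange of one gauge boson between two currents. Let $\rho$ be the geodesic distance, $n^\mu$ the unit tangent to the geodesic and $\Pi$ the parallel propagator. Up to pure gauge terms, the CS propagator is the Gauss linking kernel of $H^3$ \cite{DG},
\begin{equation}
\la A_\mu A_{\nu'}\ra\propto\frac1\sk\,\frac{\cosh\rho}{\sinh^2\rho}\;\epsilon_{\mu\alpha\beta}\,n^\alpha\,\Pi^\beta{}_{\nu'}\,.
\end{equation}
The pure gauge terms drop out, because the current is conserved and has no flux through the boundary. Only the parity-odd part of the current two-point function contributes, and only the fermions have such a part.

On the half-space this part is proportional to $v^2/|x-x'|^4$ times the same tensor structure, where $v=\tanh(\rho/2)$; see Appendix B of \cite{Wang}. Multiplying by the Weyl factor $(yy')^2$ and using $|x-x'|^2=4yy'\sinh^2(\rho/2)$ turns it into $1/(4\sinh^2\rho)$. The exchange diagram is therefore proportional to
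\begin{equation}
\int_\epsilon^\infty d\rho\,\sinh^2\rho\cdot\frac1{\sinh^2\rho}\cdot\frac{\cosh\rho}{\sinh^2\rho}=\frac1{\sinh\epsilon}=\frac1\epsilon+O(\epsilon)\,.
\end{equation}
This is a power divergence with no finite part, and it is removed by the fermion mass counterterm. So \eqref{db} is the full correction at order $1/\sk$, in agreement with \eqref{bpert}.

Gauge boson exchange does not contribute to $a_j$ at this order, because the free scalar correlators are parity-even. The interaction \eqref{L4} shifts the scalar mass away from its conformal value by
\begin{equation}
m_j^2=\frac{q_jS+2s_jq_j^2}{4\sk}\,.
\end{equation}
A complex scalar on $H^3$ with boundary dimension $1+\nu$ has $\la|\phi|^2\ra=-\nu/(4\pi)$. Here $\nu=-s_j\sqrt{\frac14+m_j^2}$, so
\begin{equation}
a_j=\frac{s_j}{8\pi}+\frac{s_jm_j^2}{4\pi}+O(\sk^{-2})\,,
\end{equation}
which is \eqref{apert}.

\section{The $\cN=3$ sphere integral}\label{app:int}

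We start from the product formula
\[
\frac1{\cosh\pi\sigma}=\prod_{n\ge0}\Big(1+\frac{4\sigma^2}{(2n+1)^2}\Big)^{-1}\,.
\]
Each factor, as a function of $\sigma^2$, is the Laplace transform of a positive measure. Hence so is the product, and
\begin{equation}
(2\cosh\pi\sigma)^{-N_f}=\int_0^\infty d\nu(u)\,e^{-\pi u\sigma^2}\,,\qquad Z=\int_0^\infty\frac{d\nu(u)}{\sqrt{u+i\sk}}\,,
\end{equation}
for a finite positive measure $\nu$ on $u>0$. For $\sk>0$ the argument of the integrand lies in $(-\frac\pi4,0)$. It follows that $Z\neq0$ and that its argument lies in the same interval. The argument tends to $-\frac\pi4$ as $\sk\to\infty$, as required by \eqref{weak}.

For $N_f=2$ and $\sk=1$, define
\begin{equation}
g(\sigma)=\frac{e^{-i\pi\sigma^2}}{4\cosh^2(\pi\sigma)\,(1+e^{2\pi\sigma})}\,.
\end{equation}
Since $g(\sigma+i)=-e^{2\pi\sigma}g(\sigma)$, the integrand of $Z$ equals $g(\sigma)-g(\sigma+i)$. The function $g$ decays at both ends of the strip $0\le{\rm Im}\,\sigma\le1$, and its only pole there is at $\sigma=i/2$. Setting $\sigma=\frac i2+z$, we have
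\begin{equation}
g=\frac{e^{i\pi/4}\,e^{-i\pi z^2}}{8\sinh^3\pi z}\,,\qquad
Z=2\pi i\,e^{i\pi/4}\,\frac{-i\pi-\pi^2/2}{8\pi^3}=e^{-i\pi/4}\,\frac{\pi+2i}{8\pi}\,.
\end{equation}

\end{document}
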